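\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\operatorname{core}}

\begin{document}

\title{Stepped hypersurfaces, $q$--Gibbs measures and ground states in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The boundary of the $q$--Gelfand--Tsetlin graph, found by Gorin, can be read as a set of ground states of a stepped surface in $\Z^3$ weighted by $q^{\rm volume}$. We study Gibbs measures on all stepped hypersurfaces in $\Z^d$, for every $d$. Each extreme Gibbs measure lies over a ground state. We prove that over any given ground state there is exactly one Gibbs measure for all but countably many $q\in(0,1)$. The exceptional values exist and have a sharp threshold. For large $d$, ground states label the extreme Gibbs measures bijectively if $q\le(1-\eps)\frac{\log d}{d}$, and fail to do so for every $q$ between $(1+\eps)\frac{\log d}{d}$ and $10^{-3}$. We also prove a complete convergence theorem for the flip dynamics.

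The main tool is a comparison theorem that needs neither exact formulas nor translation invariance. It also shows that an inhomogeneous Ising ferromagnet on $\Z^n$ with bounded couplings and fields has a unique Gibbs state for all but countably many values of an added uniform field.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Preface}

The extreme characters of $U(\infty)$, listed by Voiculescu \cite{Vo}, depend on infinitely many continuous parameters. By Vershik and Kerov \cite{VK}, they correspond to extreme Gibbs measures on uniformly weighted Gelfand--Tsetlin patterns. Gorin \cite{Go} discovered that when a pattern is weighted by $q^{\rm volume}$, the parameters become nondecreasing sequences of integers. A discrete boundary had appeared earlier for the $q$--Pascal graph \cite{GnO}. Further proofs of Gorin's theorem were given in \cite{Pe,GP}, and Macdonald versions in \cite{Cu,Ol}. These works rest on exact formulas for two-dimensional arrays.

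We ask what causes this discreteness and how far it extends. A Gelfand--Tsetlin pattern is a stepped surface in $\Z^3$. Gorin's sequences label \emph{ground states}, that is, surfaces whose volume cannot be lowered by a finite change. This description makes sense for arbitrary stepped hypersurfaces in $\Z^d$, a model introduced in \cite{LMN} for which no exact solution is known when $d\ge4$.

We show that in every dimension a ground state determines its Gibbs measure for generic $q$. We also show that the word ``generic'' cannot be removed: in high dimension the model has phase transitions, and the first of them occurs at $q\sim(\log d)/d$.

\subsection{Statement of the main results}

Order $\Z^d$ coordinatewise, call its points \emph{cells}, and write $\N=\{0,1,2,\dots\}$. An \emph{ideal} is a set $I$ such that $x\le y\in I$ implies $x\in I$. Ideals are the regions under stepped hypersurfaces. We allow $\emptyset$ and $\Z^d$.

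Let $0<q<1$. A probability measure on ideals is \emph{$q$--Gibbs} if, for every finite $\Lambda\subset\Z^d$, the conditional law of $I$ given $I\setminus\Lambda$ is proportional to $q^{|I\cap\Lambda|}$ on the ideals with that exterior part. Let $\Omega_q$ be the convex set of these measures.

A \emph{ground state} is an ideal with no maximal cell. Equivalently, it is an ideal from which no finite nonempty set of cells can be removed. The \emph{core} of an ideal is
\[
 \core(I)=\{x:\ I\cap(x+\N^d)\text{ is infinite}\}.
\]
It is always a ground state. Let $\Omega_q(G)$ consist of the measures in $\Omega_q$ under which $\core(I)=G$ almost surely.

\begin{theorem}\label{T1}
Let $d\ge1$. We have:
\begin{enumerate}
\item For every $q\in(0,1)$, each extreme point of $\Omega_q$ lies in $\Omega_q(G)$ for some ground state $G$, and $\Omega_q(G)$ is nonempty for every ground state $G$.
\item If $q<q'$, $\mu\in\Omega_q(G)$ and $\mu'\in\Omega_{q'}(G)$, then $\mu(K\subset I)\le\mu'(K\subset I)$ for every finite set $K$.
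\item For every ground state $G$, the set $\Omega_q(G)$ consists of a single measure for all but countably many $q\in(0,1)$.
\end{enumerate}
\end{theorem}

Call $q$ \emph{exceptional for $G$} if $\Omega_q(G)$ has more than one element. Call $q$ \emph{regular} in dimension $d$ if it is exceptional for no ground state in $\Z^d$. For regular $q$, the extreme points of $\Omega_q$ are in bijection with the ground states, and a $q$--Gibbs measure is determined by the law of its core.

\begin{theorem}\label{T2}
Let $0<\eps<1$ and let $d$ be sufficiently large in terms of $\eps$. We have:
\begin{enumerate}
\item Every $q\le(1-\eps)\frac{\log d}{d}$ is regular.
\item No $q$ in the interval $\bigl[(1+\eps)\frac{\log d}{d},\,10^{-3}\bigr]$ is regular. Moreover, for every countable subset $Q$ of this interval there is one ground state for which all points of $Q$ are exceptional.
\end{enumerate}
\end{theorem}

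Thus the countable set in Theorem \ref{T1} can be dense in an interval.

\smallskip
{\bf Remark.} In every dimension all sufficiently small $q$ are regular (Proposition \ref{Psmall}). Exceptional values exist as soon as $d\ge52$ (Section \ref{Sconstr}).

\subsection{The $q$--Gelfand--Tsetlin graph}\label{SGT}

A path in the Gelfand--Tsetlin graph is a sequence $\tau(N)\in\Z^N$, $N\ge1$, with $\tau(N+1)_i\ge\tau(N)_i\ge\tau(N+1)_{i+1}$. A measure on paths is \emph{$q$--central} if, given $\tau(N)$, the earlier part of the path has weight $q$ raised to the sum of all its coordinates. Attach to a path the ideal
\begin{equation}\label{Epath}
 I(\tau)=\{(i,-j,k)\in\Z^3:\ j\ge1,\text{ and } i\le0\text{ or }k\le\tau(i+j-1)_i\}.
\end{equation}
For integers $\nu_1\le\nu_2\le\cdots$, define the ground state
\[
 G_\nu=\{(i,-j,k)\in\Z^3:\ j\ge1,\text{ and } i\le0\text{ or }k\le\nu_j\}.
\]

\begin{proposition}\label{PGT}
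For every $q\in(0,1)$ and every $\nu$, the set $\Omega_q(G_\nu)$ consists of one measure. Under \eqref{Epath}, these measures are exactly the extreme $q$--central measures, and $\tau(N)_{N+1-j}\to\nu_j$ almost surely.
\end{proposition}

This is the classification part of \cite[Theorem 1.1 and Proposition 1.2]{Go}. We include a short proof to show how it fits into the general picture.

\subsection{Flip dynamics}

In the \emph{flip dynamics}, each cell is added at rate $q$ and removed at rate $1$, provided that the result is an ideal. For $d=2$ this is the asymmetric simple exclusion process, and the nontrivial $q$--Gibbs measures are its blocking measures \cite{Li1}. Mixing in finite boxes was studied in \cite{CMT} for $d=3$ and every $q$, and in \cite{GRS} for general $d$ and $q<1/d$. The following theorem concerns the whole space and all initial conditions.

\begin{theorem}\label{T3}
Start the flip dynamics from an arbitrary ideal $I_0\subset\Z^d$, and let $G=\core(I_0)$. If $q$ is not exceptional for $G$, then the law of $I_t$ converges weakly to the unique element of $\Omega_q(G)$ as $t\to\infty$. In particular, for regular $q$ every stationary measure is $q$--Gibbs.
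\end{theorem}

\subsection{Other models and the method}

A translation invariant ferromagnet has a unique Gibbs state wherever its free energy is differentiable in the external field \cite{LM}. By convexity, this excludes only countably many fields. An arbitrary ground state has no symmetry and no free energy, so this argument is not available to us. Our substitute, Theorem \ref{Tcomp}, applies to general weighted partially ordered sets. One consequence is the following.

\begin{theorem}\label{T4}
On a graph of bounded degree and polynomial growth, take arbitrary bounded couplings $J_e\ge0$ and arbitrary bounded real fields $h_u$. For all but countably many $t\in\mathbb R$, the Ising model with formal weight
\[
 \exp\Bigl(\sum_{e=uv}J_es_us_v+\sum_u(h_u+t)s_u\Bigr),\qquad s_u=\pm1,
\]
has exactly one Gibbs state.
\end{theorem}

Some restriction on the graph is needed, since on a regular tree uniqueness can fail for an interval of fields \cite[Chapter 12]{Ge}.

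Several ideas in our proofs have earlier sources. Exchanging clusters between two independent surfaces is Sheffield's cluster swap \cite{Sh}, developed for the present model by Lammers \cite{La}. Deducing uniqueness from the absence of percolation of disagreements is due to van den Berg \cite{vdB}. Choosing a scale at which a cluster is thin, so that a field beats the cost of cutting it, appears in \cite{BCCP}. Encoding an Ising coupling by an extra site is the classical decoration transformation \cite{Fi}.

The difficulty specific to ideals is that a cluster cannot be cut locally: removing a cell forces the removal of everything above it. Lemma \ref{Lcut} overcomes this with a cost that does not depend on the ground state.

\subsection{What remains open}

Our results stop short of a classification for all $q$ and $G$. We do not describe $\Omega_q(G)$ at exceptional $q$; in our examples it contains a copy of the set of all Gibbs states of an Ising model below its critical temperature. The numbers $52$ and $10^{-3}$ come from our constructions. We do not determine the least dimension with a phase transition, or which larger $q$ are regular. Finally, we obtain no analogue of the explicit product formulas of \cite{Go}.

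\subsection*{Organization of the paper}

Section 2 sets up the notation and proves the first part of Theorem \ref{T1}. Section 3 contains the comparison theorem and completes the proofs of Theorems \ref{T1} and \ref{T4}. Section 4 treats small $q$ and the Gelfand--Tsetlin graph. Phase transitions are constructed in Section 5. Two counting estimates are postponed to Section 6, and Section 7 deals with the dynamics.

\section{Combinatorial setup}

\subsection{Weighted posets}

Let $P$ be a countable partially ordered set with finite intervals. Two cells of $P$ are \emph{neighbors} if one covers the other, and we assume that each cell has finitely many neighbors. The words ``connected'', ``component'' and ``ball'' refer to this graph. Put $P_x=\{y\in P:y\ge x\}$. An ideal $I$ of $P$ is \emph{tame} if $I\cap P_x$ is finite for every $x\in P$.

Given weights $w:P\to(0,\infty)$, write $w(D)=\prod_{x\in D}w_x$ for finite $D$. Gibbs measures are defined as before, with $w(I\cap\Lambda)$ in place of $q^{|I\cap\Lambda|}$. Let $\G(P,w)$ be the set of Gibbs measures concentrated on tame ideals.

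We use the Gibbs property in the following form. Let $D$ be finite. Let $\B$ be a measurable set of ideals $I$ such that $D\subset I$ and $I\setminus D$ is an ideal. Then
\begin{equation}\label{Eqi}
 \mu(\B)=w(D)\,\mu\bigl(\{I\setminus D:\ I\in\B\}\bigr).
\end{equation}

Let $M_x(w)$ be the sum of $w(\pi)$ over all finite ideals $\pi$ of $P_x$. For $S=\{x_1,\dots,x_s\}$, put $P_S=\bigcup_iP_{x_i}$. Any ideal $E$ of $P_S$ is the disjoint union of the sets $(E\cap P_{x_i})\setminus\bigcup_{j>i}P_{x_j}$, and the $i$th set is an ideal of $P_{x_i}$. Hence
\begin{equation}\label{Eprod}
 \sum_{E\text{ finite ideal of }P_S}w(E)\le\prod_{x\in S}M_x(w).
\end{equation}

\subsection{Cores and existence}

A \emph{partition} is a finite ideal of $\N^d$. With sums taken over partitions, set
\[
 M_d(q)=\sum_\pi q^{|\pi|},\qquad m(v)=\sum_{\pi\ni v}q^{|\pi|}\quad(v\in\N^d).
\]
Then $m(0)=M_d(q)-1$ and $\sum_vm(v)=qM_d'(q)$. The next fact is well known; a proof is given in Section \ref{Sfin}.

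\begin{lemma}\label{Lfin}
The series $M_d(q)$ converges for $0<q<1$.
\end{lemma}

\begin{lemma}\label{Lcore}
The core of $I\subset\Z^d$ is a ground state contained in $I$, and it is unchanged by finite modifications of $I$. If $G$ is a ground state and $P=\Z^d\setminus G$, then $I\mapsto I\setminus G$ identifies $\Omega_q(G)$ with $\G(P,q)$.
\end{lemma}

\begin{proof}
The core is clearly an ideal inside $I$, insensitive to finite modifications. The set $x+\N^d$ is the union of $\{x\}$ and the $d$ sets $x+e_i+\N^d$. So if $x$ is in the core, then so is some $x+e_i$.

Every cell of $G$ has infinitely many cells of $G$ above it. Thus an ideal $I\supset G$ has core $G$ exactly when $I\setminus G$ is tame in $P$. All finite modifications of such an ideal contain $G$, so the two Gibbs conditions coincide.
\end{proof}

For the rest of this section, $P=\Z^d\setminus G$. Note that $P_x=x+\N^d$ for $x\in P$. Call $y\in P$ \emph{active} if only finitely many cells of $P$ lie below it.

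\begin{lemma}\label{Lbound}
Let $\mu\in\G(P,q)$, let $x\le y$ be cells of $P$, and let $\B$ be an event depending only on $I\setminus P_x$. Then
\begin{equation}\label{Ebound}
 \mu(y\in I,\ \B)\le m(y-x)\,\mu(x\notin I,\ \B).
\end{equation}
In particular, almost surely every cell of $I$ is active.
\end{lemma}

\begin{proof}
Split the event on the left according to the finite set $I\cap P_x$, which is a translate of a partition containing $y-x$. Remove this set and apply \eqref{Eqi}. This gives \eqref{Ebound}. If $y$ is not active, we may take $x$ arbitrarily far from $y$, and then $m(y-x)\to0$ by Lemma \ref{Lfin}.
\end{proof}

For finite $\Lambda\subset P$, let $\mu_\Lambda$ be the probability measure proportional to $q^{|I|}$ on ideals of $P$ contained in $\Lambda$. For finite $S\subset P$, let $\mu^S$ be the law of $(P\setminus P_S)\cup E$, where $E$ is a finite ideal of $P_S$ chosen with probability proportional to $q^{|E|}$. The second definition is legitimate by \eqref{Eprod}.

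\begin{lemma}\label{Llim}
Every weak limit point of $\mu_\Lambda$ as $\Lambda\uparrow P$, or of $\mu^S$ as $S\uparrow P$, belongs to $\G(P,q)$.
\end{lemma}

\begin{proof}
The Gibbs condition in a given finite set involves only that set and its neighbors. It holds once $\Lambda$ or $S$ is large enough, so it passes to the limit. The removal argument of Lemma \ref{Lbound} bounds the probability of $y\in I$ by $m(y-x)$, both under $\mu_\Lambda$ and, when $x\in S$, under $\mu^S$. In the limit, the expectation of $|I\cap P_x|$ is therefore at most $qM_d'(q)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, part 1]
Extreme Gibbs measures are trivial on the tail $\sigma$--algebra \cite[Chapter 7]{Ge}. The core is tail measurable, so it is almost surely constant. Existence follows from Lemmas \ref{Lcore} and \ref{Llim}, because the space of ideals is compact.
\end{proof}

\section{The comparison theorem}

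In this section $P$ is again a general poset. We write $\mu\le\mu'$ if $\mu(K\subset I)\le\mu'(K\subset I)$ for all finite $K$. By inclusion-exclusion, these numbers determine a measure.

\begin{theorem}\label{Tcomp}
Suppose that the balls around each cell of $P$ grow at most polynomially. Let $w\le w'$ be weights such that
\begin{enumerate}
\item[(a)] $M=\sup_xM_x(w')$ is finite;
\item[(b)] for some $\theta\in(0,1)$, we have $w(R)\le\theta^{|R|-1}w'(R)$ for all finite connected $R$.
\end{enumerate}
Then $\mu\le\mu'$ for all $\mu\in\G(P,w)$ and $\mu'\in\G(P,w')$.
\end{theorem}

Below, $I$ and $I'$ are independent samples from $\mu$ and $\mu'$, and $\PP=\mu\otimes\mu'$.

\subsection{Exchanging finite components}

\begin{lemma}\label{Lswap}
Let $I,I'$ be ideals. No cell of $I\setminus I'$ is a neighbor of a cell of $I'\setminus I$. If $D$ is a union of components of $I\setminus I'$, then $I\setminus D$ and $I'\cup D$ are ideals.
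\end{lemma}

\begin{proof}
Two comparable cells cannot lie in opposite differences, since the lower one belongs to every ideal containing the upper one. If $x\le y$ both lie in $I\setminus I'$, then so does the interval between them, and they are in the same component. Consequently, a cell of $I$ above a cell of $D$ belongs to $D$. Likewise, a cell outside $I'$ below a cell of $D$ belongs to $D$.
\end{proof}

\begin{lemma}\label{Lfinite}
If $w\le w'$ and almost surely all components of $I\setminus I'$ are finite, then $\mu\le\mu'$.
\end{lemma}

\begin{proof}
We must show that
\[
 \PP(K\subset I,\ K\not\subset I')\le\PP(K\subset I',\ K\not\subset I).
\]
On the first event, let $D$ be the union of the components of $I\setminus I'$ that meet $K$. The pair $(J,J')=(I\setminus D,\,I'\cup D)$ lies in the second event. Since $I'\setminus I$ misses $K$, Lemma \ref{Lswap} shows that $D$ is the union of the components of $J'\setminus J$ that meet $K$. So the map is injective. For each fixed $D$, by \eqref{Eqi}, it multiplies probabilities by $w'(D)/w(D)\ge1$.
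\end{proof}

\subsection{Cutting an infinite component}

Fix a finite nonempty set $S\subset P$ and a real number $n\ge0$. Let $\B(S,n)$ be the event that there is a finite connected set $R\subset I\setminus I'$, with $|R|\ge n+1$, such that $S$ is exactly the set of cells of $(I\setminus I')\setminus R$ having a neighbor in $R$.

\begin{lemma}\label{Lcut}
Under the assumptions of Theorem \ref{Tcomp},
\[
 \PP\bigl(\B(S,n)\bigr)\le\theta^{n}M^{|S|}.
\]
\end{lemma}

\begin{proof}
For each pair in $\B(S,n)$, take the first such $R$ in a fixed enumeration of finite sets. Put
\[
 E=I\cap P_S,\qquad D=R\setminus E.
\]
The set $E$ is finite because $I$ is tame. Since $S$ misses the ideal $I'$, we have $S\subset E\subset I\setminus I'$.

The set $I\setminus E$ is an ideal. A neighbor of $D$ in $(I\setminus E)\setminus I'$ lies in $R\cup S$ but not in $E$, so it lies in $D$. Thus $D$ is a union of components of $(I\setminus E)\setminus I'$. By Lemma \ref{Lswap},
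\[
 J=I\setminus(E\cup D),\qquad J'=I'\cup D
\]
are ideals.

We claim that $E$, $J$ and $J'$ determine $D$. We have $J'\setminus J=(I'\setminus I)\cup D$. By Lemma \ref{Lswap}, no cell of $I'\setminus I$ has a neighbor in $D\cup E$. On the other hand, every component of $D$ has a neighbor in $E$, because $R\cup S$ is connected and $(R\cup S)\setminus D$ is a nonempty subset of $E$. So $D$ is the union of those components of $J'\setminus J$ that have a neighbor in $E$.

Let $\B_{E,D}$ be the part of $\B(S,n)$ with given $E$ and $D$, and let $\B'_{E,D}$ be its image under $(I,I')\mapsto(J,J')$. By the claim, for fixed $E$ the sets $\B'_{E,D}$ are disjoint. By \eqref{Eqi},
\[
 \PP(\B_{E,D})=\frac{w(E\cup D)}{w'(D)}\,\PP(\B'_{E,D})
 =w'(E)\,\frac{w(E\cup D)}{w'(E\cup D)}\,\PP(\B'_{E,D}).
\]
Since $R\subset E\cup D$ and $w\le w'$, the last fraction is at most $w(R)/w'(R)\le\theta^n$. Now sum over $D$, and then over $E$ using \eqref{Eprod}.
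\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcomp}]
By Lemma \ref{Lfinite}, it suffices to show that a fixed cell $o$ almost surely does not lie in an infinite component $C$ of $I\setminus I'$. Let $B_r$ be the ball of radius $r$ around $o$ in $P$. By polynomial growth, we can choose $\kappa>0$ with
\[
 M\,|B_{r+1}|\,\theta^{\kappa\log r}\le\tfrac12\qquad\text{for all }r\ge2.
\]

When $C$ is infinite, let $R_r$ be the ball of radius $r$ around $o$ in the graph $C$, and let $S_r=R_{r+1}\setminus R_r$. Then $\emptyset\ne S_r\subset B_{r+1}$ and $|R_r|-1\ge r$. Let $\mathcal A_r$ be the event that $C$ is infinite and
\[
 |R_r|-1\ge2\kappa|S_r|\log r.
\]
On $\mathcal A_r$, the event $\B\bigl(S,\frac r2+\kappa|S|\log r\bigr)$ occurs with $S=S_r$. Lemma \ref{Lcut} gives
\[
 \PP(\mathcal A_r)\le\theta^{r/2}\sum_{s\ge1}\bigl(M\,|B_{r+1}|\,\theta^{\kappa\log r}\bigr)^s\le\theta^{r/2}.
\]
By the Borel--Cantelli lemma, almost surely on the event that $C$ is infinite,
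\[
 |R_{r+1}|-1\ge\Bigl(1+\frac1{2\kappa\log r}\Bigr)(|R_r|-1)
\]
for all large $r$. This forces $|R_r|\ge\exp(cr/\log r)$ for some $c>0$ and all large $r$, which is impossible since $R_r\subset B_r$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T4}}

\begin{corollary}\label{Ccount}
Let $w^t$ be weights indexed by a real interval. Suppose that $P,w^t,w^{t'}$ satisfy the assumptions of Theorem \ref{Tcomp} whenever $t<t'$. Then $\G(P,w^t)$ has at most one element for all but countably many $t$.
\end{corollary}

\begin{proof}
Fix a finite set $K$. The values of $\mu(K\subset I)$ for $\mu\in\G(P,w^t)$ form an interval, possibly empty. By Theorem \ref{Tcomp}, these intervals have disjoint interiors for different $t$. So only countably many of them contain more than one point. There are countably many sets $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, parts 2 and 3]
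Apply Theorem \ref{Tcomp} and Corollary \ref{Ccount} to $P=\Z^d\setminus G$, with $w\equiv q$ and $w'\equiv q'$. Here $M\le M_d(q')$ and $\theta=q/q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $P$ consist of the vertices of the graph and the edges with $J_e>0$. Place each edge above its two endpoints. Set
\[
 w^t_e=e^{4J_e}-1,\qquad w^t_u=\exp\Bigl(2h_u+2t-2\sum_{e\ni u}J_e\Bigr).
\]
In the variables $\sigma_u=(1+s_u)/2$, the formal Ising weight is proportional to
\[
 \prod_u(w^t_u)^{\sigma_u}\prod_{e=uv}(1+w^t_e)^{\sigma_u\sigma_v}.
\]
Given a sample of an Ising Gibbs state, put into $I$ the vertices with $\sigma_u=1$. Then add each edge joining two of them independently with probability $w^t_e/(1+w^t_e)$. This embeds the Ising Gibbs states into $\G(P,w^t)$.

Assumption (a) holds because degrees and weights are bounded. Let $\Delta$ bound the degrees. A connected set $R\subset P$ is either a single edge or contains at least $|R|/(\Delta+1)$ vertices. So (b) holds with $\theta=\exp(-2(t'-t)/(\Delta+1))$. Corollary \ref{Ccount} gives uniqueness, and existence follows by compactness.
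\end{proof}

\section{Uniqueness without exceptional values}

Let $P=\Z^d\setminus G$. Lemma \ref{Lfinite} with $w=w'$ gives the following criterion.
\begin{quote}
$(*)$ If, under every $\mu\in\G(P,q)$, all components of $I$ are almost surely finite, then $\G(P,q)$ has one element.
\end{quote}
Indeed, any two measures then satisfy both $\mu\le\mu'$ and $\mu'\le\mu$.

\subsection{Small $q$}

\begin{proposition}\label{Psmall}
If $qM_d'(q)\le\frac12$, then $q$ is regular in dimension $d$.
\end{proposition}

\begin{proof}
Fix $\mu\in\G(P,q)$. Call the minimal cells of $P$ \emph{corners}. For active $y$, let $c(y)$ be the finite nonempty set of corners $x\le y$. Two distinct cells $y,y'\in I$ are \emph{linked} if $c(y)\cap c(y')\ne\emptyset$. Neighbors are linked, and by tameness each cell is linked to finitely many others.

Suppose that $I$ has an infinite component. By K\"onig's lemma, the graph of links contains an infinite geodesic $y_0,y_1,\dots$ starting at a corner $y_0$. In particular,
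\[
 c(y_k)\cap c(y_l)=\emptyset\qquad\text{for }|k-l|\ge2.
\]
Choose $x_k\in c(y_k)\cap c(y_{k+1})$. The sets $N_0=\{y_0\}$ and $N_k=c(y_k)\setminus c(y_{k-1})$ are pairwise disjoint, and $x_k\in N_k$.

Now fix a deterministic sequence $y_0,x_0,y_1,\dots,x_{n-1},y_n$ with these properties. Let $\B_k$ be the event that $I$ contains $y_{l+1}$ and $N_l\setminus\{x_l\}$ for all $k\le l<n$. Thus $\B_n$ is the sure event, and $\B_0$ holds if $I$ contains all the $y_l$.

For $x\in N_k$, the set $P_x$ contains no corner other than $x$ and none of $y_{k+2},\dots,y_n$. We may therefore apply \eqref{Ebound} first to $x_k\le y_{k+1}$, and then to each cell of $N_k\setminus\{x_k\}$. This yields
\[
 \mu(\B_k)\le m(y_{k+1}-x_k)\,m(0)^{|N_k|-1}\,\mu(\B_{k+1}).
\]
Given $y_0,\dots,y_k$, the sum of the prefactor over $x_k$ and $y_{k+1}$ is at most
\[
 |N_k|\,m(0)^{|N_k|-1}\sum_vm(v)\le\tfrac12,
\]
because $m(0)\le\sum_vm(v)\le\frac12$. So a geodesic of length $n$ starts at a given corner with probability at most $2^{-n}$. There are countably many corners, and $(*)$ applies.
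\end{proof}

The following estimate is proved in Section \ref{Shigh}.

\begin{lemma}\label{Lhigh}
For each $\eps\in(0,1)$, we have $M_d\bigl((1-\eps)\frac{\log d}d\bigr)\to1$ as $d\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}, part 1]
Put $q'=(1-\frac\eps2)\frac{\log d}d$. For $q\le(1-\eps)\frac{\log d}d$, comparison of the power series gives
\[
 qM_d'(q)\le\bigl(M_d(q')-1\bigr)\,\sup_{n\ge1}\,n\Bigl(\frac{1-\eps}{1-\eps/2}\Bigr)^n.
\]
The right side tends to $0$ by Lemma \ref{Lhigh}. Apply Proposition \ref{Psmall}.
\end{proof}

\subsection{Proof of Proposition \ref{PGT}}

Every finite modification of an ideal $I(\tau)$ changes finitely many coordinates of $\tau$. Hence $q$--central measures are the same as $q$--Gibbs measures concentrated on ideals of the form \eqref{Epath}.

The core of $I(\tau)$ is $G_\nu$, where $\nu_j$ is the nonincreasing limit of $\tau(i+j-1)_i$ as $i\to\infty$. A priori $\nu_j$ may be $-\infty$. But then no cell $(1,-j,k)$ is active, while $I(\tau)$ contains some of them. By Lemma \ref{Lbound}, this is impossible for an extreme $q$--central measure.

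Conversely, let $\mu\in\Omega_q(G_\nu)$ with all $\nu_j$ finite. The cells $(i,-j,k)$ with $j\le0$ are not active, and $I\setminus G_\nu$ is tame. So $\mu$ is concentrated on ideals of the form \eqref{Epath}.

It remains to check $(*)$. Put $x_j=(1,-j,\nu_{j+1}+1)$. If $x_j\notin I$, then no cell of $I\setminus G_\nu$ with second coordinate $-j$ has a neighbor in $I\setminus G_\nu$ with second coordinate $-j-1$. The part of $I\setminus G_\nu$ with second coordinate at least $-j$ is finite, since it is covered by the sets $P_{(1,-l,\nu_l+1)}$ for $1\le l\le j$. So it suffices to show that $x_j\notin I$ for infinitely many $j$.

For $l>j$ we have $x_l\notin P_{x_j}$. Applying \eqref{Ebound} successively for $j=a,a+1,\dots,b$, we get
\[
 \mu(x_a,\dots,x_b\in I)\le\bigl(1-1/M_3(q)\bigr)^{b-a+1}.
\]
Letting $b\to\infty$ finishes the proof. \qed

\section{Phase transitions}

\subsection{Prescribing the active cells}

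A set $A\subset\Z^p$ is \emph{convex} if $x\le y\le z$ and $x,z\in A$ imply $y\in A$.

\begin{lemma}\label{Lembed}
Let $A\subset\Z^p$ be convex, with each of its cells comparable to finitely many others. There is a ground state $G\subset\Z^{p+2}$ such that, for every $q$, the set $\G(A,q)$ embeds in $\Omega_q(G)$.
\end{lemma}

\begin{proof}
Let $H'$ be the ideal of $\Z^p$ generated by $A$. By convexity, $H=H'\setminus A$ is also an ideal. In coordinates $(x,y,z)\in\Z^p\times\Z\times\Z$, put
\[
 G=\{x\in H,\ y\le0\}\cup\{x\in H',\ z\le-1\}\cup\{y\le-1,\ z\le0\}.
\]
Each of these three sets is an ideal invariant under translation along a coordinate axis. So $G$ is a ground state. Its complement $P$ is given by
\[
 (x\notin H\text{ or }y\ge1),\qquad(x\notin H'\text{ or }z\ge0),\qquad(y\ge0\text{ or }z\ge1).
\]
It follows that $\widetilde A=A\times\{(0,0)\}$ is an ideal of $P$, and that its cells are active.

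No other cell of $P$ is active. Indeed, we stay in $P$ while decreasing
\begin{itemize}
\item a coordinate of $x$, if $y\ge1$ and $z\ge0$;
\item the coordinate $y$, if $x\notin H$ and $z\ge1$;
\item the coordinate $z$, if $x\notin H'$ and $y\ge0$.
\end{itemize}
Suppose that none of these cases holds. If $x\notin H'$, then $y<0$, hence $z\ge1$, and the second case holds. So $x\in H'$. We then obtain in turn $z\ge0$, $y\le0$, $x\in A$, $z=0$ and $y=0$.

Thus ideals of $\widetilde A$ are tame ideals of $P$, and their finite modifications stay inside $\widetilde A$. So $\G(A,q)$ embeds in $\G(P,q)$, and we apply Lemma \ref{Lcore}.
\end{proof}

\subsection{The Ising model}

For $n\ge3$, put
\[
 g_n=\int_{[-\pi,\pi]^n}\Bigl(1-\frac1n\sum_{i=1}^n\cos k_i\Bigr)^{-1}\frac{dk}{(2\pi)^n}.
\]
By Jensen's inequality, $g_n$ is nonincreasing in $n$. Numerically, $g_3<1.52$ and $g_6<1.12$ \cite{Mo}.

We use the theorem of Fr\"ohlich, Simon and Spencer \cite{FSS}: the Ising model on $\Z^n$ with formal weight $\exp(\beta\sum_{u\sim v}s_us_v)$, summed over edges, has at least two Gibbs states if $2n\beta>g_n$.

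For $\sigma_u=(1+s_u)/2$ and $\beta=\frac14\log(1+q)$, this weight is proportional to
\begin{equation}\label{Egas}
 \prod_u\zeta_0^{\sigma_u}\prod_{u\sim v}(1+q)^{\sigma_u\sigma_v},\qquad\zeta_0=(1+q)^{-n}.
\end{equation}
So the lattice gas \eqref{Egas} has at least two Gibbs states whenever
\begin{equation}\label{Efss}
 n\log(1+q)>2g_n.
\end{equation}

\subsection{Proof of Theorem \ref{T2}, part 2}\label{Sconstr}

Fix $q\le10^{-3}$ and set
\[
 n=\Bigl\lceil\frac4q\Bigr\rceil,\qquad
 \ell=\Bigl\lceil\frac{\log(2/q)}{\log(1+q)}\Bigr\rceil,\qquad p(q)=2n+2+\ell.
\]
Then $n\log(1+q)>3.9$, so \eqref{Efss} holds. Also $1/55<\zeta_0<1$. We construct a convex set $A(q)\subset\Z^{p(q)}$ that reproduces \eqref{Egas}. The exact value of $\zeta_0$ is obtained by attaching an infinite tail to each site.

\smallskip
{\bf Step 1: an expansion of $\zeta_0$.}
Call a number $q(1+q)^i(1+q+q^2)^j$, with $i,j\in\N$ and $i+j\le\ell$, a \emph{digit}. We claim that for every $\zeta\in[10q,2]$ there is a digit $z$ with
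\begin{equation}\label{Edigit}
 z\le\zeta<(1+q^2)z.
\end{equation}
We have $q(1+q)^{\lceil2/q\rceil}\le10q$ and $q(1+q)^\ell\ge2$. So there is an integer $s$ with $2/q\le s\le\ell$ and $q(1+q)^s\le\zeta<q(1+q)^{s+1}$. The digits with $i+j=s$ are
\[
 q(1+q)^s\Bigl(1+\frac{q^2}{1+q}\Bigr)^j,\qquad0\le j\le s.
\]
Consecutive ones have ratio less than $1+q^2$, and the last is at least $q(1+q)^{s+1}$. This proves the claim.

Next we choose digits $z_0,z_1,\dots$ and numbers $\zeta_1,\zeta_2,\ldots\in[\frac12,2]$ such that
\begin{equation}\label{Erec}
 \zeta_k=z_k\Bigl(1+q\,\frac{\zeta_{k+1}}{1+\zeta_{k+1}}\Bigr),\qquad k\ge0.
\end{equation}
Given $\zeta_k\in[\frac1{55},2]$, apply \eqref{Edigit} to $\zeta_k/(1+q/3)$ and call the resulting digit $z_k$. Then
\[
 1+\frac q3\le\frac{\zeta_k}{z_k}\le\Bigl(1+\frac q3\Bigr)(1+q^2)\le1+\frac{2q}3.
\]
So \eqref{Erec} has a solution $\zeta_{k+1}\in[\frac12,2]$. Let $i_k,j_k$ be the exponents of $z_k$.

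\smallskip
{\bf Step 2: the convex set.}
Denote the basis vectors of $\Z^{p(q)}$ by $e_0,\dots,e_n$, $e_0',\dots,e_n'$ and $f_1,\dots,f_\ell$. The set $A(q)$ has three kinds of cells, indexed by $u\in\Z^n$ and $k\ge0$.
\begin{itemize}
\item The \emph{sites} are $a(u,k)=k(e_0-e_0')+\sum_{i=1}^nu_i(e_i-e_i')$.
\item The \emph{bonds} are $a(u,k)+e_0$, and $a(u,0)+e_i$ for $1\le i\le n$.
\item Above $a(u,k)$ there are $i_k$ \emph{rows} of length one and $j_k$ rows of length two, in distinct directions $f_r$. These rows are $\{a(u,k)+f_r\}$ and $\{a(u,k)+f_r,\,a(u,k)+2f_r\}$, respectively.
\end{itemize}

The first $2n+2$ coordinates sum to $1$ on bonds and to $0$ on all other cells. From this one reads off the order relations. A row is a chain above its own site. A bond $a+e_i$ covers exactly the two sites $a$ and $a+e_i-e_i'$. No other cells are comparable. Hence $A(q)$ satisfies the assumptions of Lemma \ref{Lembed}.

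\smallskip
{\bf Step 3: two Gibbs measures.}
Let $\sigma(u,k)$ indicate whether $a(u,k)\in I$. Summing the weight $q^{|I|}$ over rows and bonds gives a lattice gas on the sites. The site $a(u,k)$ has activity $z_k$, and each bond between two occupied sites contributes $1+q$. A Gibbs state of this gas yields an element of $\G(A(q),q)$: given the sites, fill the available rows and bonds independently with weight $q^{\rm size}$.

Sample $\sigma(\cdot,0)$ from any Gibbs state of \eqref{Egas}. Continue independently along each tail, writing $\sigma_k=\sigma(u,k)$, by the Markov chain with transition probabilities
\[
 \frac{\zeta_{k+1}^{\sigma_{k+1}}(1+q)^{\sigma_k\sigma_{k+1}}}{1+\zeta_{k+1}(1+q)^{\sigma_k}}.
\]
By \eqref{Erec}, the denominator equals $(1+\zeta_{k+1})(\zeta_k/z_k)^{\sigma_k}$. So the product of $\zeta_0^{\sigma_0}$ and the first $r$ transition probabilities is proportional to
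\[
 \zeta_r^{\sigma_r}\prod_{k<r}z_k^{\sigma_k}(1+q)^{\sigma_k\sigma_{k+1}}.
\]
As $r$ is arbitrary, we have a Gibbs state of the gas on all sites. Different states of \eqref{Egas} give different measures, so $\G(A(q),q)$ has at least two elements.

\smallskip
{\bf Step 4: the dimension.}
The function $p(q)$ is nonincreasing. At $q=(1+\eps)\frac{\log d}d$ it equals $(1+o(1))\frac d{1+\eps}$. So for large $d$ we may regard $A(q)$ as a subset of $\Z^{d-4}$, for all $q$ in the interval of the theorem.

For $Q=\{q_1,q_2,\dots\}$, put
\[
 A=\bigcup_rA(q_r)\times\{(r,-r)\}\subset\Z^{d-2}.
\]
Cells of different pieces are incomparable. Thus $A$ satisfies the assumptions of Lemma \ref{Lembed}, and a product of Gibbs measures on the pieces is Gibbs. Each piece carries a Gibbs measure for every $q$, by compactness. Therefore $\G(A,q_r)$ has at least two elements for every $r$, and Lemma \ref{Lembed} provides the required ground state. \qed

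\smallskip
{\bf Remark.} If $q(1+q)^n=1$, then $\zeta_0=q$ and no tails or rows are needed. The sites $a(u,0)$ and the bonds between them fit in $\Z^{2n}$. For $n=25$ the root satisfies $q<0.1$, so $n\log(1+q)=\log(1/q)>2.3>2g_6$. This gives an exceptional value in every dimension $d\ge52$.

\section{Some proofs}

\subsection{Counting partitions (Proof of Lemma \ref{Lfin})}\label{Sfin}

A partition of size $n$ lies in $[0,n)^d$ and is determined by its maximal cells. Fix an integer $k\ge1$. At most $k^d$ maximal cells have all coordinates less than $k$.

A maximal cell $v$ with $v_i\ge k$ has more than $k$ cells of the partition on its line in direction $e_i$. Distinct maximal cells lie on distinct such lines. So there are at most $k^d+dn/k$ maximal cells in all. Taking $k=\lceil n^{1/(d+1)}\rceil$ bounds the number of partitions of size $n$ by $\exp\bigl(O(n^{d/(d+1)}\log n)\bigr)=e^{o(n)}$. \qed

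\subsection{High dimension (Proof of Lemma \ref{Lhigh})}\label{Shigh}

Put $L=(1-\eps)\log d$ and $q=L/d$. Let $V_j$ be the set of cells of $\N^d$ with coordinate sum $j$, so that $|V_j|=\binom{d+j-1}j$. For $T\subset V_j$, let $T^+$ consist of the cells of $V_{j+1}$ whose lower neighbors in $\N^d$ all belong to $T$.

We use the numerical form of Macaulay's theorem due to Bj\"orner, Frankl and Stanley \cite{BFS}: if a subset of $V_{j+1}$ has $\binom y{j+1}$ elements, with $y\ge j+1$ real, then it has at least $\binom{y-1}j$ lower neighbors.

For nonempty $T\subset V_j$, $j\ge1$, write $|T|=\binom{\xi+j-1}j$ with real $\xi\in[1,d]$, and put $u=\xi/d$. The theorem gives $|T^+|\le\binom{\xi+j}{j+1}=\frac{\xi+j}{j+1}|T|$. Hence
\begin{equation}\label{Emac}
 q|T^+|\le\Bigl(\frac{Lu}{j+1}+q\Bigr)|T|,\qquad\frac{|V_j|}{|T|}\le u^{-j},\qquad|T|\ge\xi.
\end{equation}

Fix $r\ge3$. Set $Z_r\equiv1$ and, for $1\le j<r$ and $U\subset V_j$,
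\[
 Z_j(U)=\sum_{T\subset U}q^{|T|}Z_{j+1}(T^+).
\]
Then $1+qZ_1(V_1)$ increases to $M_d(q)$ as $r\to\infty$.

We prove by downward induction on $j$ that if $Z_{j+1}(U)\le e^{bq|U|}$ for all $U$, then $Z_j(U)\le e^{b'q|U|}$ for all $U$. The constants, and an auxiliary number $a$, are as follows.
\[
\begin{array}{c|c|c|c}
 j & b & a & b'\\ \hline
 j\ge3 & e & (1-\eps/3)/e & e\\
 j=2 & e & \eps/10 & 2\\
 j=1 & 2 & \eps/10 & 1+\eps/2
\end{array}
\]
All lower bounds on $d$ below depend only on $\eps$. In each row,
\begin{equation}\label{Etable}
 e^{b(a+q)}+q\le b'\qquad\text{for large }d.
\end{equation}

Call $T$ \emph{thin} if it is empty or $Lu/(j+1)\le a$, and \emph{thick} otherwise. By \eqref{Emac}, thin sets contribute at most
\[
 \bigl(1+qe^{b(a+q)}\bigr)^{|U|}\le\exp\bigl(q|U|e^{b(a+q)}\bigr)
\]
to $Z_j(U)$.

For a thick set, $u\in\bigl(a(j+1)/L,\,1\bigr]$ and $|T|\ge ud\ge a/q$. There are at most $(e|V_j|/t)^t\le(eu^{-j})^t$ subsets of $V_j$ of size $t$. So thick sets of size $t$ contribute at most
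\[
 \bigl(q\,e^{1+bq+\psi(u)}\bigr)^t,\qquad\text{where}\quad\psi(u)=j\log\frac1u+\frac{bLu}{j+1}.
\]
The function $\psi$ is convex, so it suffices to bound it at the ends of the interval. At $u=1$ it is at most $L$, since $b\le j+1$. At the left end it equals $j\log\frac L{a(j+1)}+ba$. For $j\le2$ this is $O(\log\log d)$. For $j\ge3$, the inequality $j\log(c/j)\le c/e$ bounds it by
\[
 \frac L{ea}+1=\frac{1-\eps}{1-\eps/3}\log d+1\le\Bigl(1-\frac{2\eps}3\Bigr)\log d+1.
\]
Thus $\psi(u)\le(1-\eps/2)\log d$ for large $d$, and then $q\,e^{1+bq+\psi(u)}\le\frac12$. The total contribution of thick sets is at most $\sum_{t\ge a/q}2^{-t}\le q^2$.

For nonempty $U$ we conclude that
\[
 Z_j(U)\le\exp\bigl(q|U|e^{b(a+q)}\bigr)+q^2\le e^{b'q|U|},
\]
using \eqref{Etable}. For empty $U$ the bound is trivial. This completes the induction. Finally,
\[
 M_d(q)\le1+qe^{(1+\eps/2)L}\le1+d^{-\eps/2}\log d,
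\]
which proves the lemma. \qed

\section{Flip dynamics (Proof of Theorem \ref{T3})}

Use the standard graphical construction of an interacting particle system \cite{Li2}. Each cell carries an addition clock of rate $q$ and a removal clock of rate $1$. Every update preserves inclusion of ideals. Inclusion is also preserved if the smaller ideal ignores some additions, or the larger one ignores some removals. Let $P=\Z^d\setminus G$.

For a finite set $\Lambda\subset P$, start from $G\subset I_0$ and ignore all additions outside $\Lambda$. This process stays inside $I_t$. Since $G$ has no maximal cell, the process is $G\cup\pi_t$, where $\pi_t$ is an irreducible chain on the ideals of $P$ contained in $\Lambda$. The chain is reversible for $\mu_\Lambda$ and converges to it.

For a finite set $S\subset P$, start from $I_0\cup(\Z^d\setminus P_S)$ and ignore all removals outside $P_S$. This process contains $I_t$. Its part in $P_S$ is initially finite, because $G$ is the core of $I_0$. That part evolves as an irreducible chain on the finite ideals $E$ of $P_S$. The total jump rate is at most $|S|+(d+1)|E|$, so there is no explosion. The reversible measure $q^{|E|}$ is summable by \eqref{Eprod}. Hence the part of this process in $P$ converges in law to $\mu^S$.

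For every finite $K\subset P$ we obtain
\[
 \mu_\Lambda(K\subset I)\le\liminf_{t\to\infty}\PP(K\subset I_t)\le\limsup_{t\to\infty}\PP(K\subset I_t)\le\mu^S(K\subset I).
\]
Suppose that $\G(P,q)=\{\mu\}$. By Lemma \ref{Llim}, both outer terms tend to $\mu(K\subset I)$ as $\Lambda,S\uparrow P$. Since $G\subset I_t$ at all times, this proves the convergence.

If $q$ is regular, the convergence holds from every initial ideal. Integrating it against a stationary measure shows that this measure is a mixture of $q$--Gibbs measures, and is therefore $q$--Gibbs. \qed

\end{document}
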